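\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\wt}{\widetilde}
\newcommand{\ra}{\longrightarrow}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cHom}{\mathscr{H}om}
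\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\HW}{HW}

\title{Serre--Tate theory modulo $p^2$ via the relative Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achinger and Zdanowicz attached to an $F$-split family a canonical lifting
modulo $p^2$ of its Frobenius twist, and showed that the first step of its
Hodge filtration is stable under the crystalline Frobenius. This is the
central result of their Serre--Tate theory for Calabi--Yau varieties.

We give a short proof, which treats the canonical lifting and the universal
deformation at once. It consists in restricting a crystalline class to a
single square-zero thickening. We also obtain the canonical coordinates
without crystalline cohomology, and under fewer hypotheses.

For $p=2$ the theorem depends on the choice of divided powers on $(2)$. We
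prove it for the square-zero ones, and show by an example that it is false for
the standard ones.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Canonical liftings of ordinary varieties}

Let $k$ be a perfect field of characteristic $p>0$. An ordinary abelian
variety over $k$ has a distinguished lifting to $W(k)$, and its deformation
space has a distinguished lifting of Frobenius \cite{KatzST}. The same is true
of ordinary K3 surfaces \cite{Deligne,Nygaard}. In both cases these liftings
are visible in cohomology, where they make the Hodge filtration stable under
Frobenius.

Achinger and Zdanowicz \cite{AZ} found that modulo $p^2$ much of this survives
for any smooth projective geometrically connected $X/k$ with trivial canonical
class which is \emph{$1$-ordinary}, meaning that Frobenius is bijective on
$H^{\dim X}(X,\cO_X)$. Their starting point is the lifting which Zdanowicz
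\cite{Zdanowicz} associated to an $F$-splitting. Since then, Grabowski
\cite{Grabowski} has studied these liftings for Dwork hypersurfaces, and
Brantner and Taelman \cite{BT} have constructed canonical liftings over $W(k)$
under stronger assumptions. Shi \cite[Example~5.11]{Shi} has shown that a
lifting with Frobenius-stable $F^1$ need not exist modulo $p^4$.

\subsection{The theorem of Achinger and Zdanowicz}

Our purpose is to simplify the proof of the following result, which collects
Proposition~4.1.1, Corollary~4.1.3 and Theorems~5.0.1 and~7.1.1 of \cite{AZ}.
(We always cite the first arXiv version.) The ideal $(p)$ carries the divided
powers with $\gamma_m=0$ for $m\geq2$. For odd $p$ these are the standard
ones; for $p=2$ see \S\ref{ss:two}.

\begin{thm}[Propositions~\ref{prop:acyclic} and~\ref{prop:lift},
Corollary~\ref{cor:canonical}, Theorem~\ref{thm:modular}]\label{thm:main}
Let $S$ be a noetherian affine $\FF_p$-scheme with a flat lifting $\wt S$ over
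$\ZZ/p^2\ZZ$, and let $X/S$ be smooth and proper.
\begin{enumerate}[(a)]
\item An $F$-splitting $\sigma$ of $X/S$ functorially determines a lifting
$\wt X(\sigma)/\wt S$ of the Frobenius twist $X'$. If the geometric fibers are
$1$-ordinary varieties with trivial canonical class, then there is exactly one
$\sigma$.
\item For every Frobenius lifting $F_{\wt S}$ on $\wt S$ and every $n$, the
submodule $F^1H^n_\dR(\wt X(\sigma)/\wt S)$ is stable under the crystalline
Frobenius $\phi(F_{\wt S})$.
\item Let $X_0/k$ be a $1$-ordinary variety with trivial canonical class such
that $\Def_{X_0/W_2(k)}$ is pro-representable and smooth. Then (a) induces a
Frobenius lifting on $\Def_{X_0/W_2(k)}$, and the associated crystalline
Frobenius preserves $F^1H^n_\dR$ of the universal family for every $n$.
\end{enumerate}
\end{thm}

\subsection{The relative Frobenius}

The only earlier proof of (b) and (c) that we know is the original one. It
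develops relative Witt vectors $W_2(\cO_X/\wt S)$ with their Frobenius, and
builds a map to them from the de Rham complex of $\wt X(\sigma)$ out of a
projective embedding, its PD-envelope and a Cartier morphism. Two
compatibilities of this map are then verified, the second after passing to a
specially chosen `retracting' embedding. Part (c) is deduced from (b) by
faithfully flat descent.

We derive both parts from one statement, in which no Frobenius lifting appears.

\begin{thm}[Theorem~\ref{thm:relative}]\label{thm:intro-relative}
Let $\sigma$ be an $F$-splitting of $X/S$ and let $\wt X/\wt S$ be an
\emph{arbitrary} lifting of $X$. Then the map induced by the relative Frobenius
\[
F_{X/S}^*\colon H^n_\dR(\wt X(\sigma)/\wt S)\ra H^n_\dR(\wt X/\wt S)
\]
sends $F^1$ to $F^1$.
\end{thm}

\noindent
The reason is that $\cO_{\wt X(\sigma)}$ is the quotient of a subring
$\cR\subseteq\cO_{\wt X}$ by an ideal without cohomology. A crystalline class
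which dies in $H^n(\cO_{\wt X(\sigma)})$ therefore dies in $H^n(\cR)$, and
hence in $H^n(\cO_{\wt X})$. Embeddings, envelopes, the Frobenius of Witt
vectors and descent are not needed, and neither is projectivity.

The ring $\cR$, the definition of $\wt X(\sigma)$, and the idea of exploiting
the acyclic ideal are due to Achinger and Zdanowicz
\cite[\S3.1, \S4.1, Lemma~4.2.3]{AZ}. Their map to Witt vectors can in
hindsight be read as restriction to a thickening. What we add is the relative
statement, and the observation that the functoriality of the crystalline site
makes every compatibility automatic. The existence of $\sigma$ in families,
which in \cite[\S2.6]{AZ} goes through the local freeness of $R^if_*\cO_X$ and
the triviality of $\omega_{X/S}$, follows here from the same acyclicity by
Serre duality. The complete proof of Theorem~\ref{thm:main} occupies
\S\S\ref{s:split}--\ref{s:modular}.

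\subsection{Canonical coordinates}

In \cite{AZ}, part (c) and the theory of Hodge $F$-crystals are used to
identify the divided differential of the modular Frobenius lifting with the
first higher Hasse--Witt operation. This in turn gives canonical coordinates.
The argument assumes that $p>2$, that the Hodge groups of the universal family
are free, and that its Hodge spectral sequence degenerates. In \S\ref{s:coord}
we get the identification from a computation with vector fields, with none of
these assumptions (Theorem~\ref{thm:xi} and Corollary~\ref{cor:coord}).

\subsection{Characteristic two}\label{ss:two}

The statements in \cite{AZ} allow $p=2$. In that case the standard divided
powers on $2\ZZ/4\ZZ$ differ from ours, and the ideal of $\wt X(\sigma)$ in
$\cR$ is not stable under them. Such stability is used implicitly in
\cite[\S5.5]{AZ}. The argument cannot be repaired: in Appendix~\ref{app} we
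exhibit a smooth Calabi--Yau hypersurface for which (b) and (c) are false with
the standard divided powers. Thus the only reading of the original statements
that Theorem~\ref{thm:main} omits is a false one. These comments concern the
first arXiv version only; the published text may well exclude $p=2$.

\subsection{Notation and conventions}\label{ss:notation}

A \emph{lifting} is a flat scheme over $\wt S$ with an identification of its
reduction modulo $p$. We factor the absolute Frobenius of an $S$-scheme $X$ as
\[
X\xrightarrow{F_{X/S}}X'\xrightarrow{\ \pi\ }X,
\]
and regard sheaves on $X$, on $X'$ and on their thickenings as living on one
topological space. A sheaf is \emph{acyclic} if all its cohomology groups
vanish, including $H^0$.

For $X/S$ smooth we use the standard facts surrounding the Cartier isomorphism
\cite[0~\S2]{Illusie}. The sheaf $\cO_{X'}$ is the $\cO_S$-subalgebra of
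$\cO_X$ generated by $p$-th powers. The differential identifies
$B=\cO_X/\cO_{X'}$ with the kernel of the surjective Cartier operator
$C\colon\Omega^1_{\cl}\to\Omega^1_{X'/S}$ on closed forms. The
$\cO_{X'}$-modules $\cO_X$, $B$ and $\Omega^1_{X/S}/B$ are vector bundles
compatible with base change. An \emph{$F$-splitting} is an $\cO_{X'}$-linear
retraction $\sigma\colon\cO_X\to\cO_{X'}$.

\section{\texorpdfstring{$F$}{F}-splittings in families}\label{s:split}

\noindent
Let $S$ be a noetherian affine $\FF_p$-scheme and let $X/S$ be smooth and
proper. Over a field, the following facts are well known \cite{MR,JR}.

\begin{prop}\label{prop:acyclic}
\begin{enumerate}[(a)]
\item If $X/S$ has an $F$-splitting, then $B$ is acyclic.
\item If the geometric fibers over closed points are $1$-ordinary varieties
with trivial canonical class, then $B^\vee=\cHom_{\cO_{X'}}(B,\cO_{X'})$ is
acyclic, and $X/S$ has a unique $F$-splitting.
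\end{enumerate}
\end{prop}

\begin{proof}
The cohomology of a vector bundle on $X'$ is computed, after any base change,
by a bounded complex of finite projective modules \cite[\S5]{Mumford}. By
Nakayama's lemma, acyclicity can thus be tested on the geometric fibers over
closed points. So suppose first that $S$ is a geometric point.

In (a) we have $\cO_X\simeq\cO_{X'}\oplus B$, while $H^i(X,\cO_X)$ and
$H^i(X',\cO_{X'})$ have the same finite dimension. Hence $B$ is acyclic. In
(b), the Serre dual of the bijection $H^d(X',\cO_{X'})\to H^d(X,\cO_X)$,
$d=\dim X$, is the restriction map
\[
\Hom_{\cO_{X'}}(\cO_X,\cO_{X'})\ra\Hom_{\cO_{X'}}(\cO_{X'},\cO_{X'}).
\]
So $X$ is $F$-split, $B$ is acyclic by (a), and $B^\vee$ is acyclic by Serre
duality.

Returning to a general $S$ in (b), we get
$\Ext^i(B,\cO_{X'})=H^i(X',B^\vee)=0$ for $i=0,1$. Therefore the extension
$\cO_X$ of $B$ by $\cO_{X'}$ splits in exactly one way.
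\end{proof}

\section{\texorpdfstring{Canonical liftings mod $p^2$}{Canonical liftings mod p2}}

\noindent
We recall the construction of \cite[\S3.1, \S4.1]{AZ}, with proofs. Let $X/S$
be smooth with an $F$-splitting $\sigma$, and put $K=\ker\sigma\simeq B$.

\subsection{Construction}\label{ss:construction}

For a lifting $\wt U$ of an open subset $U\subseteq X$, set
\[
\cR_{\wt U}=\{a\in\cO_{\wt U}\ :\ (a\bmod p)\in\cO_{U'}\}.
\]
This ring is an extension of $\cO_{U'}$ by the square-zero ideal
$p\cO_{\wt U}\simeq\cO_U$, which is the direct sum of the ideals $p\cO_{U'}$
and $pK$. Both $(U,\cR_{\wt U})$ and $(U,\cR_{\wt U}/pK)$ are schemes, being
square-zero extensions of $U'$ by quasi-coherent modules. In the second one,
multiplication by $p$ identifies $\cO_{U'}$ with the ideal of $U'$. By the
local criterion of flatness, it is a lifting of $U'$ over $\wt S$.

\begin{prop}\label{prop:lift}
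The schemes $(U,\cR_{\wt U}/pK)$ glue canonically to a lifting $\wt X(\sigma)$
of $X'$. Let $\wt S_1\to\wt S$ be a morphism of flat $\ZZ/p^2\ZZ$-schemes, let
$(X_1,\sigma_1)$ be smooth and $F$-split over $S_1$, and let
$h\colon X_1\to X$ be a morphism over $S_1\to S$ with $h^*K\subseteq K_1$.
Then $h'\colon X_1'\to X'$ has a canonical lifting
$\wt X_1(\sigma_1)\to\wt X(\sigma)$, compatible with composition. In
particular, the formation of $\wt X(\sigma)$ commutes with base change.
\end{prop}

\begin{proof}
By smoothness, $h$ lifts locally to a morphism $\wt U_1\to\wt U$ of given local
liftings. Such a morphism maps $\cR_{\wt U}$ to $\cR_{\wt U_1}$ and $pK$ to
$pK_1$. Two choices differ by $p$ times an $\cO_S$-linear derivation, which
kills $\cO_{U'}$, so they agree on $\cR_{\wt U}$. The resulting maps
$\cR_{\wt U}/pK\to\cR_{\wt U_1}/pK_1$ thus depend on no choice, and so are
compatible with restriction and composition. For $h=\mathrm{id}$ they provide
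the gluing data, and in general they lift $h'$. The last assertion holds
because a morphism of liftings which is an isomorphism modulo $p$ is an
isomorphism.
\end{proof}

\noindent
Together with Proposition~\ref{prop:acyclic}, this proves
Theorem~\ref{thm:main}(a). Since $\sigma$ and $\wt X(\sigma)$ are canonical,
the assertion extends to non-affine $S$ by gluing.

\section{Frobenius and the Hodge filtration}

\noindent
Let $S$ and $\wt S$ be as in Theorem~\ref{thm:main}, and let $X/S$ be smooth
and proper with an $F$-splitting $\sigma$.

\begin{thm}\label{thm:relative}
For every lifting $\wt X$ of $X$ and every $n$, the map
\[
F_{X/S}^*\colon H^n_\dR(\wt X(\sigma)/\wt S)=H^n_\cris(X'/\wt S)\ra
H^n_\cris(X/\wt S)=H^n_\dR(\wt X/\wt S)
\]
sends $F^1$ to $F^1$.
\end{thm}

\subsection{Review of crystalline classes}\label{ss:review}

A PD-thickening $Z$ of a smooth $S$-scheme $Y$ over $\wt S$ is an object of the
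crystalline site of $Y/\wt S$. A class $x\in H^n_\cris(Y/\wt S)$ can therefore
be restricted to it, giving $x|_Z\in H^n(Z,\cO_Z)$. We use two formal
properties, valid for either choice of divided powers on $(p)$.
\begin{enumerate}[(i)]
\item If $h\colon Y_1\to Y$ extends to a PD-morphism $\tilde h\colon Z_1\to Z$
over an endomorphism of $\wt S$, then $(h^*x)|_{Z_1}=\tilde h^*(x|_Z)$.
\item If $\wt Y$ is a lifting of $Y$, then $x\mapsto x|_{\wt Y}$ is the edge
map $H^n_\dR(\wt Y/\wt S)\to H^n(\wt Y,\cO_{\wt Y})$. Thus $x\in F^1$ if and
only if $x|_{\wt Y}=0$.
\end{enumerate}
Property (i) is transitivity of restriction in the big crystalline site of $Y$,
in which $\tilde h$ is a morphism \cite[III~\S4]{Berthelot}. Property (ii) is
read off from the comparison with de Rham cohomology \cite[7.1]{BO}. That
comparison uses the resolution $\cO\to L(\Omega^\bullet)$, whose value on
$\wt Y$ is retracted onto $\cO_{\wt Y}$ by restricting the term of degree zero
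to the diagonal.

With our convention on $(p)$, every square-zero thickening of $Y$ over $\wt S$
becomes a PD-thickening on setting $\gamma_m=0$ for $m\geq2$
\cite[3.2.4]{BO}. All morphisms of such thickenings are then PD-morphisms.

\subsection{Proof of Theorem~\ref{thm:relative}}

The scheme $Z=(X,\cR_{\wt X})$ is a square-zero thickening of $X'$. The
inclusion $\cR_{\wt X}\subseteq\cO_{\wt X}$ and the quotient by $pK$ define
morphisms
\[
\wt X\xrightarrow{\ g\ }Z\xleftarrow{\ i\ }\wt X(\sigma)
\]
extending $F_{X/S}$ and the identity of $X'$. For $x\in H^n_\cris(X'/\wt S)$,
property (i) gives
\[
x|_{\wt X(\sigma)}=i^*(x|_Z),\qquad (F_{X/S}^*x)|_{\wt X}=g^*(x|_Z).
\]
The ideal of $i$ is $pK\simeq B$, so $i^*$ is injective by
Proposition~\ref{prop:acyclic}(a). Hence if the first class vanishes, so does
the second. By (ii), this is the assertion. \qed

\subsection{The absolute Frobenius}

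Let $F_{\wt S}$ be a Frobenius lifting on $\wt S$. By definition,
$\phi(F_{\wt S})$ is the map on crystalline cohomology induced by the absolute
Frobenius, viewed as a morphism over $F_{\wt S}$.

\begin{cor}\label{cor:absolute}
Let $\wt X$ be a lifting of $X$ such that $\pi\colon X'\to X$ lifts to a
morphism $\wt X(\sigma)\to\wt X$ over $F_{\wt S}$. Then $\phi(F_{\wt S})$
preserves $F^1H^n_\dR(\wt X/\wt S)$.
\end{cor}

\begin{proof}
We have $\phi(F_{\wt S})=F_{X/S}^*\circ\pi^*$. The map $\pi^*$ respects $F^1$
by (i) and (ii), and $F_{X/S}^*$ does by Theorem~\ref{thm:relative}.
\end{proof}

\begin{cor}\label{cor:canonical}
The map $\phi(F_{\wt S})$ preserves $F^1H^n_\dR(\wt X(\sigma)/\wt S)$.
\end{cor}

\begin{proof}
Let $(Y,\tau)$ be the base change of $(X,\sigma)$ along $F_S$, so that
$\wt X(\sigma)$ is a lifting of $Y=X'$. Proposition~\ref{prop:lift} for $h=\pi$
gives a morphism $\wt Y(\tau)\to\wt X(\sigma)$ over $F_{\wt S}$ which lifts
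$\pi'$. Now $\pi'$ is the projection $Y'\to Y$, as both send $a\otimes s$ to
$(a\otimes1)\otimes s^p$. So Corollary~\ref{cor:absolute} applies to $Y$.
\end{proof}

\section{The modular Frobenius lifting}\label{s:modular}

\noindent
Let $X_0$ be as in Theorem~\ref{thm:main}(c), with universal deformation
$\wt X$ over $\wt S=\Spf W_2(k)[[t_1,\ldots,t_r]]$. This formal scheme is the
union of the finite flat $W_2(k)$-schemes $\wt S_m$ defined by
$t_1^{pm}=\cdots=t_r^{pm}=0$. Applying Theorem~\ref{thm:main}(a) over each of
them to the reduction $X/S$, we obtain a formal deformation
$\wt X(\sigma)/\wt S$ of $X_0'$. By universality, there is a unique
endomorphism $F_{\wt S}$ of $\wt S$ over the Frobenius of $W_2(k)$ such that
\begin{equation}\label{eqn:modular}
\wt X(\sigma)\simeq F_{\wt S}^*\wt X
\end{equation}
as deformations of $X_0'$. Modulo $p$ the map $F_S$ has this property, so
$F_{\wt S}$ lifts $F_S$.

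\begin{thm}\label{thm:modular}
The map $\phi(F_{\wt S})$ preserves $F^1H^n_\dR(\wt X/\wt S)$.
\end{thm}

\begin{proof}
Since $F_{\wt S}^*(t_i^p)=t_i^{p^2}$, each $\wt S_m$ is stable under
$F_{\wt S}$. The groups $H^n_\dR(\wt X/\wt S)$ and $H^n(\wt X,\cO_{\wt X})$ are
the inverse limits of their analogues over the $\wt S_m$, which have finite
length. The same is then true of the kernel $F^1$, so we may work over one
$\wt S_m$.

Modulo $p$, the isomorphism \eqref{eqn:modular} is an automorphism of the
deformation $X'$. When a deformation functor is pro-representable,
automorphisms of deformations lift along surjections of Artinian rings
\cite[Proposition~3.10]{Schlessinger}. We may thus assume that
\eqref{eqn:modular} is the identity modulo $p$. Its composition with the
projection to $\wt X$ then lifts $\pi$, and Corollary~\ref{cor:absolute}
applies.
\end{proof}

\noindent
This completes the proof of Theorem~\ref{thm:main}.

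\section{Canonical coordinates}\label{s:coord}

\noindent
We keep the setting of \S\ref{s:modular}, and write $Y=X_0$ and $d=\dim Y$.
Only the definition of $F_{\wt S}$ is used here, and no crystalline cohomology.

\subsection{The first higher Hasse--Witt operation}

Since $B$ is acyclic, we can define
\[
\HW(1)\colon H^{d-1}(Y',\Omega^1_{Y'})\xleftarrow[\ \sim\ ]{C}
H^{d-1}(Y,\Omega^1_{\cl})\ra H^{d-1}(Y,\Omega^1_Y).
\]
If the Hodge spectral sequence degenerates, this is the linearization of Katz's
operation, as used in \cite[\S2.4]{AZ}. Indeed, a class
$\omega\in H^{d-1}(Y,\Omega^1_\cl)$ maps into the first step of both the Hodge
and the conjugate filtration of $H^d_\dR(Y/k)$, with images $\omega$ and
$C\omega$ in the two graded pieces. We call $Y$ \emph{$2$-ordinary} if $\HW(1)$
is bijective.

Write $F_{\wt S}^*(t_i)=t_i^p+pg_i$. The $p$-linear operator
$\xi=\frac1pF_{\wt S}^*$ on $\Omega^1_S$ sends $dt_i$ to
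$t_i^{p-1}dt_i+dg_i$. Its transpose at the origin is a linear map
$\xi^\vee\colon H^1(Y,T_Y)\to H^1(Y',T_{Y'})$, given in coordinates by
$v\mapsto(dg_i(v))_i$.

\begin{thm}\label{thm:xi}
For $v\in H^1(Y,T_Y)$ and $\eta\in H^{d-1}(Y',\Omega^1_{Y'})$ we have
\[
\langle\xi^\vee(v),\eta\rangle=\sigma\langle v,\HW(1)\eta\rangle
\quad\text{in }H^d(Y',\cO_{Y'}).
\]
\end{thm}

\begin{proof}
By duality for $F_{Y/k}$, the $\cO_Y$-module
$\cHom_{\cO_{Y'}}(\cO_Y,\cO_{Y'})\simeq\omega_Y^{1-p}$ is trivial, so its
nonzero section $\sigma$ generates it. Hence
$w\mapsto\sigma\langle w,-\rangle$ identifies $T_Y$ with the $\cO_{Y'}$-dual of
$\Omega^1_Y$. Restricting functionals to $B$ gives an exact sequence
\[
0\ra T_\sigma\ra T_Y\ra B^\vee\ra0,\qquad
T_\sigma=\{w: w(\cO_Y)\subseteq K\}.
\]
As $\Omega^1_\cl/B=\Omega^1_{Y'}$, there is a map $c\colon T_\sigma\to T_{Y'}$
defined by
\begin{equation}\label{eqn:c}
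\langle c(w),C\omega\rangle=\sigma\langle w,\omega\rangle
\quad\text{for }\omega\in\Omega^1_\cl.
\end{equation}
Since $B^\vee$ is acyclic, $v$ is represented by a cocycle $(w_{ab})$ in
$T_\sigma$ on an affine cover $(U_a)$. By \eqref{eqn:c}, it suffices to prove
that $(c(w_{ab}))$ represents $\xi^\vee(v)$.

The deformation $Y_v$ over the dual numbers $k[\eps]$ is glued from the
$U_a[\eps]$ by the automorphisms $1+\eps w_{ab}$. These preserve $K[\eps]$, so
the constant splittings glue to the unique $F$-splitting of $Y_v$. Let
$\tilde w$ lift $w\in T_\sigma$ to a local lifting $\wt U$. For a section
$u=\tilde g^p+p\tilde h$ of $\cR_{\wt U}$ we have
\[
\tilde w(u)=p\langle w,g^{p-1}dg+dh\rangle\equiv p\,c(w)(u\bmod p)\pmod{pK}.
\]
Thus the canonical lifting of $Y_v$ over $W_2(k)[\eps]$ is obtained from the
constant family $\wt Y(\sigma)[\eps]$ by regluing along $1+p\eps\,c(w_{ab})$.

On the other hand, pull back \eqref{eqn:modular} along
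$t_i\mapsto\tilde v_i\eps$, where the $\tilde v_i$ lift the coordinates of $v$.
This shows that the same canonical lifting is the point of $\Def_{Y'}$ with
coordinates $pg_i(0)+p\eps\,dg_i(v)$. The constant family is the case $v=0$.
The two points differ by $\xi^\vee(v)$ under the action of
$H^1(Y',T_{Y'})\otimes(p\eps)$, which is free by pro-representability. The
claim follows.
\end{proof}

\subsection{Multiplicative coordinates}

Assume that $k$ is algebraically closed. A Frobenius-invariant generator of
$H^d(Y,\cO_Y)$ identifies the cotangent space of $S$ with
$H^{d-1}(Y,\Omega^1_Y)$. Theorem~\ref{thm:xi} then says that $\xi$ acts on this
space as $\HW(1)\circ\pi^*$. The remaining step is the known argument of
\cite[\S1.4]{Deligne} and \cite[\S8]{AZ}.

\begin{cor}\label{cor:coord}
Suppose that $Y$ is $2$-ordinary, and let $\omega_1,\ldots,\omega_r$ be an
$\FF_p$-basis of the fixed vectors of $\HW(1)\circ\pi^*$. Then
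$\wt S=\Spf W_2(k)[[q_1-1,\ldots,q_r-1]]$ for units $q_i$ such that
$F_{\wt S}^*(q_i)=q_i^p$ and $d\log q_i$ has value $\omega_i$ at the origin.
\end{cor}

\begin{proof}
The $\omega_i$ form a $k$-basis of the cotangent space, since the $p$-linear
operator fixing them is bijective. Let $\mathfrak m$ be the maximal ideal of
$\cO_S$. As $\xi$ maps $\mathfrak m^j\Omega^1_S$ into
$\mathfrak m^{pj}\Omega^1_S$, iterating it on a lift of $\omega_i$ produces a
$\xi$-fixed lift. Every form $\xi(\alpha)$ is closed, and the absolute Cartier
operator sends it to $\alpha$. By Cartier's criterion \cite[0~2.1.18]{Illusie},
the fixed lift is therefore $d\log q$ with $q\in1+\mathfrak m$.

Lift $q$ to $\tilde q$ and write $F_{\wt S}^*(\tilde q)=\tilde q^p(1+pu)$. Then
$du=\xi(d\log q)-d\log q=0$, so $u=b^p$ for some $b$. The unit
$q_i=\tilde q(1-pb)$ is as required.
\end{proof}

\appendix

\section{A counterexample in characteristic two}\label{app}

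\noindent
Nothing above depends on this appendix. Let $k$ be algebraically closed of
characteristic $2$. We now give $2W_2(k)$ the \emph{standard} divided powers.
For $m\geq1$, the element $\gamma_m(2)=2^m/m!$ is $2$ if $m$ is a power of $2$,
and $0$ otherwise. For $t\in k$, consider the following elements of
$A=k[x_1,\ldots,x_{17}]$:
\[
z_0=tx_1\cdots x_{17},\quad z_i=x_i^{17}\ (1\leq i\leq17),\quad
z_{18}=tx_1^9x_2\cdots x_9,\quad f=z_0+\cdots+z_{18}.
\]

\begin{thm}\label{thm:two}
For all but finitely many $t$, the hypersurface $X=\{f=0\}$ in
$P=\mathbf P^{16}_k$ is a $1$-ordinary variety with trivial canonical class,
and $F^1H^{15}_\dR(\wt X(\sigma)/W_2(k))$ is not stable under the crystalline
Frobenius.
\end{thm}

\noindent
We compute Frobenius on a PD-envelope, as in \cite{Grabowski}, and describe
cohomology classes by functionals, in the manner of Dwork \cite{Dwork}. The
example was suggested by the appearance of $\zeta_p(3)$ in the Frobenius
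matrices of Calabi--Yau families \cite{Shapiro,BV}.

\subsection{The splitting and the lifting}

Let $t\neq0$. Write $f_i=\partial_if$, $J=(f_1,\ldots,f_{17})$ and
$\partial=\partial_1\cdots\partial_{17}$. Euler's formula gives $f\in J$. Let
$e_m$ be the elementary symmetric functions of $z_0,\ldots,z_{18}$, so that
$e_1=f$, and put
\[
\Delta=e_2+z_0^2,\qquad \Gamma=e_1e_3+e_4+z_0^2e_2,\qquad
s(G)=t^{-1}\partial(fG).
\]
The operator $s$ preserves degrees, takes values in squares, and is linear over
squares. Moreover $s(1)=1$ and $s(fA)\subseteq f^2A$. So if $X$ is smooth, then
$s$ induces an $F$-splitting $\sigma$, and $X$ is $1$-ordinary by
Proposition~\ref{prop:acyclic}(a).

\begin{lemma}\label{lem:s}
We have $s(\Delta)=f^2$ and $s(\Delta\Gamma)\equiv e_3^2\pmod{f^2}$.
\end{lemma}

\begin{proof}
The polynomial $z_0^2s(G)$ is the sum of the terms of $z_0fG$ which are squares.
The nontrivial relations modulo $2$ among the exponent vectors of the $z_j$
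have supports
\[
\{0,\ldots,17\},\qquad\{1,\ldots,9,18\},\qquad\{0,10,\ldots,18\}.
\]
Hence a product of at most eight $z_j$ is a square only if each factor occurs
an even number of times. Collecting such terms in $z_0e_1e_2$, $z_0e_1e_4$ and
$z_0e_1e_2e_4$, we find
\[
s(e_2)=f^2+z_0^2,\qquad s(e_4)=0,\qquad
s(e_2e_4)=3\sum_{0<a<b<c}(z_az_bz_c)^2.
\]
The first formula gives $s(\Delta)=f^2$. The last sum is the square of
$e_3+z_0e_2+z_0^2e_1+z_0^3$. Since
$\Delta\Gamma\equiv e_2e_4+z_0^2e_2^2+z_0^2e_4+z_0^4e_2\pmod f$, the second
assertion follows.
\end{proof}

\begin{lemma}\label{lem:jacobian}
For all but finitely many $t$, the scheme $X$ is smooth and $e_3\notin J$.
\end{lemma}

\begin{proof}
The elements $x_if_i$ show that, modulo $J$, we have $z_i\equiv z_0+z_{18}$ for
$1\leq i\leq9$ and $z_i\equiv z_0$ for $10\leq i\leq17$. By Newton's formula,
\[
e_3\equiv\sum_jz_j^3\equiv z_0^2z_{18}+z_0z_{18}^2=t^3Q\pmod J,
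\]
where $Q$ has degree $51$ and is independent of $t$. At $t=0$ we have
$J=(x_1^{16},\ldots,x_{17}^{16})$. This ideal does not contain $Q$, whose first
monomial has all exponents at most $11$. For all but finitely many $t$, the
$f_i$ still form a regular sequence, so $X$ is smooth and $\dim J_{51}$ is the
same as at $t=0$. We conclude by lower semicontinuity of $\dim(J_{51}+kQ)$.
\end{proof}

Fix such a $t$. Lift the $z_j$ to monomials $\tilde z_j$ with Teichm\"uller
coefficients, and let $\wt X\subseteq\wt P=\mathbf P^{16}_{W_2(k)}$ be defined
by $\tilde f=-\tilde z_0+\sum_{j>0}\tilde z_j$. The Frobenius lifting
$\Phi\colon x_i\mapsto x_i^2$ of $\wt P$ satisfies
\begin{equation}\label{eqn:Delta}
\Phi^*\tilde f=\tilde f^2+2\Delta.
\end{equation}
By Lemma~\ref{lem:s}, the map $\Phi^*\colon\cO_{\wt P}\to\cR_{\wt X}$ sends the
ideal of $\wt X$ into $2K$. It therefore induces a morphism
$\wt X(\sigma)\to\wt X$ over the Frobenius of $W_2(k)$. This morphism lifts
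$\pi$, so it is an isomorphism. It remains to show that
$F^1H^{15}_\dR(\wt X/W_2(k))$ is not stable under $\phi$.

\subsection{De Rham classes as functionals}

Let $D$ be the PD-envelope of $\wt X$, or equivalently of $X$, in $\wt P$. The
complex $\cO_D\otimes\Omega^\bullet_{\wt P}$ computes $H^*_\dR(\wt X/W_2(k))$,
and its edge map is $x\mapsto x|_D$, as in \S\ref{ss:review}(ii). The sheaf
$\cD=\cO_D/2$ has the resolution
\begin{equation}\label{eqn:res}
0\ra\cA(-17)\xrightarrow{T-f}\cA\ra\cD\ra0,\qquad
\cA=\bigoplus_{m\geq0}\cO_P(-17m)\,T^{[m]}.
\end{equation}
By Serre duality, $H^{15}(\cD)\subseteq H^{16}(\cA(-17))$ is the space of
finite sequences $\ell=(\ell_m)_{m\geq0}$ of functionals
$\ell_m\colon A_{17m}\to k$ such that $\ell_m(fG)=m\ell_{m-1}(G)$. The image of
$\ell$ in $H^{15}(X,\cO_X)=k$ is $\ell_0(1)$.

We shall use that the Hodge groups of a family of smooth hypersurfaces are
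locally free and commute with base change, and that its Hodge spectral sequence
degenerates \cite[Th\'eor\`eme~1.5]{SGA7}.

\begin{lemma}\label{lem:classes}
Let $(\ell_m)$ be a finite sequence of functionals with $\ell_0=0$ and
\begin{equation}\label{eqn:horizontal}
\ell_m(\partial_iG)=\ell_{m+1}(f_iG)
\quad\text{for all $i$, $m$ and }G\in A_{17m+1}.
\end{equation}
Then $\ell$ is the reduction of $x|_D$ for some
$x\in F^1H^{15}_\dR(\wt X/W_2(k))$.
\end{lemma}

\begin{proof}
By Euler's formula,
$\ell_m(fG)=\sum_i\ell_{m-1}(\partial_i(x_iG))=m\ell_{m-1}(G)$, so
$\ell\in H^{15}(\cD)$. We show that $\ell$ survives in the spectral sequence
\[
E_1^{jq}=H^q(\cD\otimes\Omega^j_P)\ \Rightarrow\ H^{j+q}_\dR(X/k).
\]
By \eqref{eqn:res} and Bott's formula, $E_1^{jq}=H^q(P,\Omega^j_P)$ for
$q\leq14$. In particular $H^{14}(\cD)=0$, so the Euler sequence embeds
$E_1^{1,15}$ into
$H^{15}(\cD(-1))^{\oplus17}\subseteq H^{16}(\cA(-18))^{\oplus17}$. The
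components of $d_1$ are induced by the operators $\partial_i+f_i\partial_T$,
which commute with $T-f$. Thus \eqref{eqn:horizontal} says that $d_1\ell=0$.

The only nonzero target of a higher differential is $H^8(P,\Omega^8_P)$. It
injects into $H^8(X,\Omega^8_X)$ because $\deg X$ is odd. Comparison with the
degenerate Hodge spectral sequence of $X$ shows that it receives no nonzero
differential. So $\ell$ comes from a class in $H^{15}_\dR(X/k)$. This class
lies in $F^1$ because $\ell_0=0$, and it lifts to $F^1H^{15}_\dR(\wt X/W_2(k))$
by the result recalled above.
\end{proof}

\begin{lemma}\label{lem:ell}
There is a sequence as in Lemma~\ref{lem:classes} with $\ell_m=0$ for $m>7$ and
$\ell_2(\Delta)+\ell_4(\Delta^2)=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:jacobian}, there is a functional $\rho$ on $A_{51}$ which
kills $J_{51}$ and has $\rho(e_3)=1$. The formula
$\nu(G)=\rho\big(\sqrt{t^{-1}\partial G}\,\big)^2$ defines a linear functional
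on $A_{119}$. It kills all partial derivatives and the ideal
$J^{(2)}=(f_1^2,\ldots,f_{17}^2)$. Lemma~\ref{lem:s} gives
$\nu(f\Delta\Gamma)=1$ and $\nu(f\Delta^3)=0$.

If $g=\sum u_a$ is a sum of monomials, then
\[
\partial_i\sum_{a<b}u_au_b=g\,\partial_ig+x_i(\partial_ig)^2.
\]
The sum on the left is $e_2$ for $g=f$, and $\Gamma$ for $g=\Delta$. Hence
$\partial_i\Delta\equiv ff_i$ and $\partial_i\Gamma\equiv f\Delta f_i$ modulo
$J^{(2)}$. Put $G_m=0$ for $m<0$ and
\[
G_0=1,\quad G_2=\Delta,\quad G_4=\Gamma,\quad G_6=\Delta\Gamma+\Delta^3,\qquad
G_{2j+1}=fG_{2j}\quad(0\leq j\leq3).
\]
As $f^2\in J^{(2)}$, we get $\partial_iG_m\equiv f_iG_{m-1}$ modulo $J^{(2)}$
for $m\leq7$, with equality for $m\leq1$. Integration by parts now shows that
\[
\ell_m(G)=\nu(G\,G_{7-m})+t^{-1}\nu(G_7)\,\partial(G\,G_{1-m})
\]
satisfies \eqref{eqn:horizontal}. We have $\ell_0=0$ since $\partial f=t$.
Finally, $\ell_2(\Delta)+\ell_4(\Delta^2)=\nu(f\Delta\Gamma+f\Delta^3)=1$.
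\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

Take $\ell$ from Lemma~\ref{lem:ell} and $x\in F^1$ from
Lemma~\ref{lem:classes}. Then $x|_D$ comes from a class $y\in H^{15}(I)$, where
$I=\ker(\cO_D\to\cO_{\wt X})$. The map $\Phi$ induces a PD-morphism
$g\colon\wt X\to D$ extending the absolute Frobenius, so
$\phi(x)|_{\wt X}=g^*y$ by \S\ref{ss:review}(i). By \eqref{eqn:Delta}, the
restriction of $g^*$ to $I$ is $2\psi$, where $\psi\colon I\to\cO_X$ sends
$a\tilde f^{[m]}$ to $a^2\Delta^m$ if $m$ is a power of $2$, and to $0$
otherwise. Since $H^{14}(X,\cO_X)=0$, the map
$2\colon H^{15}(X,\cO_X)\to H^{15}(\wt X,\cO_{\wt X})$ is injective. It thus
suffices to prove that $\psi(y)\neq0$.

Let $\lambda\colon\cA\to\cO_P$ be the linear map sending $T^{[m]}$ to
$\Delta^{m/2}$ for $m=2,4,8,\ldots$, and to $0$ for all other $m$. It kills
multiples of $T$. Hence it maps \eqref{eqn:res} to the resolution
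$\cO_P(-17)\xrightarrow{f}\cO_P$ of $\cO_X$, and induces
$\lambda\colon\cD\to\cO_X$. On $H^{15}$ we obtain
\[
\lambda(\ell)=\ell_2(\Delta)+\ell_4(\Delta^2)=1.
\]
Because $s(\Delta)=f^2$, we have $\sigma(\psi(u))=\lambda(u\bmod2)^2$ for every
section $u$ of $I$. Squaring is an isomorphism of sheaves $\cO_X\to\cO_{X'}$,
so $\sigma(\psi(y))\neq0$. \qed

\begin{remark}
Theorem~\ref{thm:main}(c) also fails for this $X$ with the standard divided
powers. We have $H^0(X,T_X)=0$ and all deformations of $X$ are hypersurfaces,
so $\Def_{X/W_2(k)}$ is pro-representable and smooth. The isomorphism
$\wt X(\sigma)\to\wt X$ above shows that the $W_2(k)$-point defined by $\wt X$
commutes with the Frobenius liftings. Finally, $F^1$ of the universal family
surjects onto $F^1$ of this fiber, so it cannot be stable under Frobenius.
\end{remark}

\end{document}
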